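# Learning structures beyond Σ₂: a converse to the Pullback Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazhenov, Fokina and San Mauro proved that a countable family of structures is learnable in the limit exactly when each member is isolated by a Σ₂ infinitary sentence. Learning in the limit amounts to continuous reducibility to $E_0$. We extend their theorem from $E_0$ to orbit equivalence relations of Polish group actions, and from Σ₂ to all countable levels. For finite families this gives a complete characterization, and a converse to the Pullback Theorem. For arbitrary countable families we prove three further results. There are exactly two basic obstructions to learning in the limit. Analytic P-ideals have exactly two learning powers, which solves the problem of characterizing $Z_0$-learnability. Finally, we determine the learning power of every transfinite Friedman–Stanley jump.

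## 1. Introduction

Let $L$ be a countable relational language. Let $\mathrm{Mod}(L)$ be the space of $L$-structures with domain $\omega$, identified with $2^\omega$. A *family* $K$ is a nonempty countable set of pairwise nonisomorphic members of $\mathrm{Mod}(L)$, and $\mathrm{LD}(K)$ is the set of all their copies.

We write $\Sigma_\alpha$ for $\Sigma^{\rm inf}_\alpha$, where $1\le\alpha<\omega_1$. A subfamily of $K$ is *$\Sigma_\alpha$-definable* if it consists of the members of $K$ that satisfy some $\Sigma_\alpha$ sentence.

The family $K$ is *Ex-learnable* if a learner, reading any copy of any $A\in K$, eventually outputs only the conjecture "$A$". As in [BFS], learners need not be computable. For an equivalence relation $E$ on a space $Y$, the family is *$E$-learnable* if there is a continuous $\Gamma:\mathrm{LD}(K)\to Y$ with
$$x\cong x'\iff \Gamma(x)\mathrel E\Gamma(x').$$
If $E$ is isomorphism on $\mathrm{LD}(K')$, we say that $K$ *embeds* in $K'$. Unless stated otherwise, $Y$ is a zero-dimensional Polish space. We write $\le_c$ for continuous reducibility.

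### Previous results

**Theorem [BFS].** *$K$ is Ex-learnable if and only if $\{A\}$ is $\Sigma_2$-definable for every $A\in K$.*

The strongest extensions known to me are the following.

- Bazhenov, Cipriani and San Mauro [BCS] showed that Ex-learnability coincides with $E_0$-, $E_1$- and $E_2$-learnability. They characterized $E_3$-learnability syntactically. In their concluding section they asked for a characterization for the density-zero relation $Z_0$.
- Cipriani, Marcone and San Mauro [CMS] treated the *finite* Friedman–Stanley jumps of equality on $\omega$ and on $\omega^\omega$. The $n$-th jump learns exactly the families with pairwise distinct $\Sigma_{2n-1}$-theories and $\Sigma_{2n}$-theories, respectively.
- Other learning criteria were characterized by $\Sigma_1$ and $\Sigma_2$ sentences in [BCJSS]. Topological and back-and-forth forms of the Σ₂ criterion appear in [RSS] and [CR].

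The syntactic characterizations above concern particular target relations or criteria. Our main theorem allows any continuous Polish group action on $Y$ as the target.

### New results

Let a Polish group act continuously on $Y$. For orbits $O,O'$, write $O\sqsubseteq_\alpha O'$ if every invariant $\mathbf\Sigma^0_\alpha$ set containing $O$ contains $O'$. Write $O\equiv_\alpha O'$ if this holds in both directions. For structures, $\sqsubseteq_\alpha$ is inclusion of $\Sigma_\alpha$-theories, that is, the reverse of the usual back-and-forth relation.

Call a countable set $\mathcal O$ of orbits *principal* if, for each $\alpha$ and each $O\in\mathcal O$, some invariant $\mathbf\Sigma^0_\alpha$ set contains exactly those $O'\in\mathcal O$ with $O\sqsubseteq_\alpha O'$. Every finite set of orbits is principal, by taking finite intersections. The definition applies to families, viewed as sets of isomorphism classes.

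**Theorem A.** *Let a Polish group act continuously on $Y$, and let $f$ assign an orbit to each member of a family $K$. Consider the following statements.*

1. *There is a continuous $\Gamma:\mathrm{LD}(K)\to Y$ with $\Gamma(x)\in f(A)$ whenever $x\cong A\in K$.*
2. *For each $\alpha$ and $A\in K$ there is a $\Sigma_\alpha$ sentence $\psi_{A,\alpha}$ such that, for all $B\in K$,*
$$B\models\psi_{A,\alpha}\iff f(A)\sqsubseteq_\alpha f(B).$$
3. *For all $\alpha$ and $A,B\in K$, if $A\sqsubseteq_\alpha B$ then $f(A)\sqsubseteq_\alpha f(B)$.*

*Then (2) ⇒ (1) ⇒ (3). If $f(K)$ is principal, (1) and (2) are equivalent. If $K$ is principal, all three are equivalent.*

The theorem of [BFS] is the case of $E_0$. The $E_0$-orbits are dense and $F_\sigma$. Hence $\sqsubseteq_1$ is trivial, $\sqsubseteq_\alpha$ is equality for $\alpha\ge2$, and every countable set of orbits is principal. For injective $f$, condition (2) then says exactly that each $\{A\}$ is $\Sigma_2$-definable.

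The following consequences are immediate.

**Corollary.** *Let $K$ be finite, or more generally principal.*

- *For an orbit equivalence relation $E$ as above, $K$ is $E$-learnable if and only if some injection from $K$ into the orbits preserves every $\sqsubseteq_\alpha$.*
- *$K$ embeds in a family $K'$ if and only if some injection $K\to K'$ preserves every $\sqsubseteq_\alpha$.*
- *For any equivalence relation $E$ on any topological space, whether a principal family $K$ is $E$-learnable depends only on the isomorphism type of $(K,(\sqsubseteq_\alpha)_\alpha)$.*

The second item is a converse to the relativized Pullback Theorem [KMV, BFS]. Section 3.3 shows that such a converse fails for general infinite families.

The next three theorems apply to all countable families. Let $G_\infty$ be the graph consisting of one cycle of each length $n+3$, $n\in\omega$, the cycles being disjoint. Let $G_n$ be obtained by deleting the cycle of length $n+3$. Put $\mathfrak G=\{G_n:n\le\infty\}$. This is a structural version of a classical unlearnable class in Gold's model of learning from text.

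**Theorem B.** *$K$ is Ex-learnable if and only if neither the pair of linear orders $\{\eta,1+\eta\}$ nor $\mathfrak G$ embeds in $K$. Neither obstruction can be omitted.*

Thus an equivalence relation learns some family that is not Ex-learnable exactly when it learns one of these two.

For an ideal $I$ on $\omega$, let $x\mathrel{E_I}y$ mean $x\triangle y\in I$. Ideals are assumed proper and to contain all finite sets. Call $K$ *$\Delta_2$-separated* if any two members are separated by a subfamily $U$ such that both $U$ and $K\setminus U$ are $\Sigma_2$-definable.

**Theorem C.** *Let $I$ be an analytic P-ideal. If $I$ is $F_\sigma$, then $E_I$-learnability is Ex-learnability. Otherwise, $K$ is $E_I$-learnable if and only if it is $\Delta_2$-separated. In particular, $Z_0$ and $E_3$ learn exactly the same countable families.*

This answers the question of [BCS] about $Z_0$.

The power $E^\omega$ is coordinatewise $E$-equivalence of sequences. The Friedman–Stanley jump $E^+$ identifies two sequences if they list the same set of $E$-classes. Let $F_0$ be equality on $\omega^\omega$, let $F_{\alpha+1}=F_\alpha^+$, and let $F_\lambda=\prod_{\alpha<\lambda}F_\alpha$ for limit $\lambda$.

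**Theorem D.**

(a) *For every Borel equivalence relation $E$ with at least two classes there is $\gamma<\omega_1$ such that $(E^+)^\omega$ learns exactly the families with pairwise distinct $\Sigma_\gamma$-theories. If $\mathrm{id}_\omega\times E\le_cE$, the same holds for $E^+$.*

(b) *For $1\le\alpha<\omega_1$, the relation $F_\alpha$ learns exactly the families with pairwise distinct $\Sigma_{r(\alpha)}$-theories. Here, for limit $\lambda$ and $1\le n<\omega$,*
$$r(n)=2n,\qquad r(\lambda)=\lambda,\qquad r(\lambda+n)=\lambda+(2n-1).$$

The finite case of (b) is due to [CMS].

**Methods.** For a target consisting of two structures, Theorem A is essentially the boldface pairs-of-structures theorem of Ash and Knight [AK]. Montalbán's tree-of-structures theorem [M] is a related extension. Those results use priority constructions. We instead combine Wadge's game with a fixed-point lemma proved by Baire category. All results here concern continuous maps, and no effective bounds are claimed.

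## 2. Preliminaries

Let a Polish group $G$ act continuously on $Y$. Orbits are Borel [K, 15.14]. Call a Borel set $S$ *$O$-positive* if $\{h\in G:h\cdot y\in S\}$ is nonmeager for some, equivalently every, $y\in O$. Otherwise call it *$O$-null*. The $O$-null sets form a σ-ideal of Borel sets that contains $Y\setminus O$ but not $O$.

We use two theorems of Vaught [V].

- **(V1)** If $S$ is $\mathbf\Sigma^0_\alpha$, then so is the union $S^\triangle$ of the orbits $O$ for which $S$ is $O$-positive.
- **(V2)** The invariant $\mathbf\Sigma^0_\alpha$ subsets of $\mathrm{Mod}(L)$ are exactly those defined by $\Sigma_\alpha$ sentences.

By (V1),
$$\text{if }O\sqsubseteq_\alpha O',\text{ then every }O\text{-positive }\mathbf\Sigma^0_\alpha\text{ set is }O'\text{-positive.}\tag{$*$}$$
By (V2), the $\Sigma_\alpha$-definable subfamilies are closed under countable unions and finite intersections.

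**Lemma 1 (pullback).** *Let $S$ be $\mathbf\Sigma^0_\alpha$ relative to $\mathrm{LD}(K)$. There is a $\Sigma_\alpha$ sentence that is true in each $A\in K$ all of whose copies lie in $S$, and false in each $A\in K$ none of whose copies lies in $S$.*

*Proof.* Write $S=S'\cap\mathrm{LD}(K)$ with $S'\in\mathbf\Sigma^0_\alpha$, and apply (V2) to $(S')^\triangle$. ∎

We also use Martin's theorem that Borel games are determined [K, 20.5]. In games, we represent $Y$ as the set of branches of a pruned tree on $\omega$ [K, 7.8]. A player producing a point of $Y$ moves along this tree.

## 3. Proof of Theorem A

### 3.1. A fixed-point lemma

**Lemma 2.** *Let $\mathcal O$ be a countable set of orbits and let $g:Y\to\mathcal O$. Suppose that*
$$U_\alpha(O):=\{y:O\sqsubseteq_\alpha g(y)\}$$
*is $\mathbf\Sigma^0_\alpha$ for every $\alpha$ and every $O\in\mathcal O$. Suppose also that $U_1(O_*)=Y$ for some $O_*\in\mathcal O$. Then $y\in g(y)$ for some $y\in Y$.*

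*Proof.* Fix $\rho<\omega_1$ such that every member of $\mathcal O$ is $\mathbf\Sigma^0_\rho$. Then $\sqsubseteq_\rho$ is equality on $\mathcal O$.

**Topologies.** Choose a countable collection $\mathcal S$ of pairs $(S,\alpha)$, with $1\le\alpha\le\rho$ and $S\in\mathbf\Sigma^0_\alpha$, such that:

- $(U_\alpha(O),\alpha)\in\mathcal S$ for all $\alpha\le\rho$ and $O\in\mathcal O$;
- if $(S,\alpha)\in\mathcal S$ and $\alpha>1$, then $S=\bigcup_n(Y\setminus S_n)$ for some $(S_n,\beta_n)\in\mathcal S$ with $\beta_n<\alpha$.

We define increasing topologies $T_\alpha$ for $1\le\alpha\le\rho$. Let $T_1$ be the given topology. Given $T_\alpha$, put
$$\operatorname{supp}_\alpha(O)=\{y:\text{every }T_\alpha\text{-open neighborhood of }y\text{ is }O\text{-positive}\}.$$
This set is $T_\alpha$-closed. Let $T_{\alpha+1}$ be generated by $T_\alpha$, the sets $\operatorname{supp}_\alpha(O)$ for $O\in\mathcal O$, and the sets $Y\setminus S$ for $(S,\beta)\in\mathcal S$ with $\beta\le\alpha$. At a limit, take the topology generated by the earlier ones.

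By induction, $(S,\alpha)\in\mathcal S$ implies $S\in T_\alpha$. So each successor step adjoins countably many closed sets, and every $T_\alpha$ is Polish [K, 13.2 and 13.3]. Also by induction, $T_\alpha\subseteq\mathbf\Sigma^0_\alpha$. Each $U_\alpha(O)$ is $T_\alpha$-open, and for $\alpha<\rho$ each $U_{\alpha+1}(O)$ is $F_\sigma$ in $T_\alpha$.

By second countability, the complement of $\operatorname{supp}_\alpha(O)$ is $O$-null. Hence a $T_\alpha$-open set is $O$-positive exactly when it meets $\operatorname{supp}_\alpha(O)$, and then its intersection with that support is also $O$-positive. By $(*)$,
$$O\sqsubseteq_\alpha O'\ \Longrightarrow\ \operatorname{supp}_\alpha(O)\subseteq\operatorname{supp}_\alpha(O').$$

For $O\in\mathcal O$, call $(W,O)$ *$\alpha$-good* if $W$ is $T_\alpha$-open, $O$-positive, and contained in $U_\alpha(O)$. The pair remains good if $W$ is shrunk to a $T_\alpha$-open neighborhood of a point of $W\cap\operatorname{supp}_\alpha(O)$.

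**Claim.** If $\beta\le\alpha\le\rho$ and $(W,O)$ is $\beta$-good, then there is an $\alpha$-good $(W',O')$ with $W'\subseteq W$.

The claim proves the lemma. The pair $(Y,O_*)$ is $1$-good, so there is a $\rho$-good pair $(W,O)$. Then $g$ is constantly $O$ on $W$, and $W$ meets $O$ because it is $O$-positive.

We prove the claim by induction on $\alpha$.

**Successor step.** Let $(W,O)$ be $\alpha$-good, with $\alpha<\rho$. We first find an $\alpha$-good $(V,P)$ with $V\subseteq W$ such that
$$g(y)\equiv_\alpha P\quad\text{for all }y\in V\cap\operatorname{supp}_\alpha(P).\tag{$**$}$$

Suppose there is none. Fix a complete metric for $T_\alpha$ and start with $(W_0,O_0)=(W,O)$. Given an $\alpha$-good $(W_n,O_n)$ with $W_n\subseteq W$, choose $y_n\in W_n\cap\operatorname{supp}_\alpha(O_n)$ such that
$$O_{n+1}:=g(y_n)\not\equiv_\alpha O_n.$$
By goodness, $O_{n+1}$ is strictly above $O_n$ in $\sqsubseteq_\alpha$. In particular, $y_n\in\operatorname{supp}_\alpha(O_{n+1})$. Choose a $T_\alpha$-open $W_{n+1}\ni y_n$ of diameter less than $2^{-n}$ whose closure lies in $W_n\cap U_\alpha(O_{n+1})$. Then $(W_{n+1},O_{n+1})$ is $\alpha$-good.

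The points $y_n$ converge in $T_\alpha$ to some $y\in\bigcap_nW_n$, so $O_n\sqsubseteq_\alpha g(y)$ for every $n$. The set $U_\alpha(g(y))$ is a $T_\alpha$-neighborhood of $y$, so it contains $y_n$ for large $n$. For such $n$,
$$O_{n+2}\sqsubseteq_\alpha g(y)\sqsubseteq_\alpha g(y_n)=O_{n+1},$$
which contradicts strictness.

Now take $(V,P)$ satisfying $(**)$. The set $F=V\cap\operatorname{supp}_\alpha(P)$ is nonempty and Polish in $T_\alpha$. Each $y\in F$ belongs to $U_{\alpha+1}(g(y))$. Thus $F$ is covered by the countably many $T_\alpha$-$F_\sigma$ sets $U_{\alpha+1}(O')$ with $O'\equiv_\alpha P$. By the Baire category theorem, there are such an $O'$ and a $T_\alpha$-open $V'\subseteq V$ with
$$\varnothing\ne W':=V'\cap\operatorname{supp}_\alpha(P)\subseteq U_{\alpha+1}(O').$$
The set $W'$ is $T_{\alpha+1}$-open. It is $O'$-positive because $\operatorname{supp}_\alpha(P)=\operatorname{supp}_\alpha(O')$. Hence $(W',O')$ is $(\alpha+1)$-good.

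**Limit step.** Let $(W,O)$ be $\beta$-good, where $\beta<\lambda\le\rho$ and $\lambda$ is a limit. Choose $\beta=\beta_0<\beta_1<\cdots$ cofinal in $\lambda$, and complete metrics $d_k$ for $T_{\beta_k}$. Put $(W_0,O_0)=(W,O)$.

Given a $\beta_n$-good $(W_n,O_n)$, shrink it to a $\beta_n$-good $(V_n,O_n)$ such that:

- the $T_{\beta_n}$-closure of $V_n$ lies in $W_n$;
- $V_n$ has $d_k$-diameter less than $2^{-n}$ for all $k\le n$.

By the induction hypothesis, choose a $\beta_{n+1}$-good $(W_{n+1},O_{n+1})$ with $W_{n+1}\subseteq V_n$.

Pick $y_n\in W_n$. This sequence is Cauchy in every $d_k$. The topologies are nested and Hausdorff, so it has the same limit $y$ in all of them. The closure conditions give $y\in\bigcap_nW_n$.

Put $O'=g(y)$. Then $O_n\sqsubseteq_{\beta_n}O'$ for all $n$, so every $W_n$ is $O'$-positive by $(*)$. The $T_\lambda$-open set $U_\lambda(O')$ contains $y$, and therefore contains a $T_{\beta_k}$-neighborhood of $y$ for some $k$. It thus contains $W_n$ for large $n$. For such $n$, the pair $(W_n,O')$ is $\lambda$-good. ∎

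### 3.2. Deduction of Theorem A

**(2) ⇒ (1).** Put $X=\mathrm{LD}(K)$ and $\mathcal O=f(K)$. Define $\hat f:X\to\mathcal O$ by $\hat f(x)=f(A)$ when $x\cong A$. By (2), each set $\{x:O\sqsubseteq_\alpha\hat f(x)\}$ with $O\in\mathcal O$ is $\mathbf\Sigma^0_\alpha$ relative to $X$.

Taking $\alpha=1$, every $x\in X$ lies in a cylinder on which the values of $\hat f$ have a common $\sqsubseteq_1$-lower bound in $\mathcal O$. The maximal cylinders with this property are disjoint and cover $X$. It suffices to define $\Gamma$ on each separately. So we replace $X$ by its intersection with one of them, and assume that $O_*\sqsubseteq_1\hat f(x)$ for all $x\in X$, where $O_*\in\mathcal O$.

Consider the game in which players I and II alternate moves, producing $x\in2^\omega$ and $y\in Y$ respectively. Player II wins if $x\notin X$ or $y\in\hat f(x)$. This game is Borel.

A winning strategy for I would give a continuous $\sigma:Y\to X$ with $y\notin\hat f(\sigma(y))$ for all $y$. But $g=\hat f\circ\sigma$ satisfies the hypotheses of Lemma 2, so this is impossible. Hence II has a winning strategy, and it defines the required continuous map.

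**(1) ⇒ (3).** Let $S\subseteq Y$ be invariant and $\mathbf\Sigma^0_\alpha$. By Lemma 1 applied to $\Gamma^{-1}(S)$, the subfamily $\{B:f(B)\subseteq S\}$ is $\Sigma_\alpha$-definable. So if $f(A)\subseteq S$ and $A\sqsubseteq_\alpha B$, then $f(B)\subseteq S$.

**(1) ⇒ (2) when $f(K)$ is principal.** Apply the preceding observation to the sets $S$ that witness principality.

**(3) ⇒ (2) when $K$ is principal.** By (3), the subfamily $U=\{B:f(A)\sqsubseteq_\alpha f(B)\}$ is upward closed under $\sqsubseteq_\alpha$. It is therefore the union, over $B\in U$, of the $\Sigma_\alpha$-definable subfamilies $\{C:B\sqsubseteq_\alpha C\}$. ∎

### 3.3. The converse of pullback fails in general

**Proposition 3.** *There is a bijection $f$ between two families such that, for every $\alpha$, preimages of $\Sigma_\alpha$-definable subfamilies are $\Sigma_\alpha$-definable, but $f$ is not induced by a continuous map.*

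*Proof.* Let $Q=\{q_n:n\in\omega\}$ be a dense subset of $2^\omega$, listed without repetition. Let $A_\infty$ be $Q$ with the unary predicates $P_i(q)\iff q(i)=1$. Let $A_n$ be the substructure $Q\setminus\{q_n\}$.

Let $C_\infty$ consist of disjoint linear orders of type $1+\eta$, named by predicates $R_m$ for $m\in\omega$. Let $C_n$ be the same, except that $R_n$ has type $\eta$. Put $f(C_n)=A_n$ for $n\le\infty$.

Every finite pattern of the $P_i$ is realized infinitely often in $A_n$. So existential formulas with parameters in $A_n$ are absolute between $A_n$ and $A_\infty$. Consequently $\Sigma_2$ formulas pass upward and $\Pi_2$ formulas pass downward. Among the $A$'s, it follows that:

- the $\Sigma_1$-definable subfamilies are trivial;
- every nonempty $\Sigma_2$-definable subfamily contains $A_\infty$;
- every $\Sigma_3$-definable subfamily containing $A_\infty$ is cofinite.

Among the $C$'s, the $\Sigma_2$ sentence "$R_n$ has a least element" fails only in $C_n$. Hence cofinite subfamilies containing $C_\infty$ are $\Sigma_2$-definable, subfamilies omitting $C_\infty$ are $\Sigma_3$-definable, and all subfamilies are $\Sigma_4$-definable. This proves the assertion about preimages.

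Let $X$ be the set of $z\in(2^\omega)^\omega$ in which at most one row has infinitely many 1s. From $z\in X$ we can continuously build a copy of one of the $C$'s. Namely, enumerate into $R_n$ all rationals $r$ such that $r\ge-j$, where $j$ is the number of 1s seen so far in row $n$.

Suppose $f$ were induced by a continuous map. Composing, and reading off the predicates of the element $0$, gives a continuous $h:X\to Q$ such that $h(z)\ne q_n$ whenever row $n$ has infinitely many 1s.

We construct $z$ in steps. Before step $n$, the first $n$ rows are fixed and have finitely many 1s, and finitely many other bits are fixed. Extend these data to some $z'\in X$ whose row $n$ has infinitely many 1s. By continuity, finitely many bits of $z'$ ensure that $h\ne q_n$. Fix those bits, and fill the rest of row $n$ with 0s. The resulting $z$ lies in $X$, and $h(z)\notin Q$. This is a contradiction. ∎

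## 4. Proof of Theorem B

A $\Sigma_2$ sentence true in a structure remains true in every substructure containing its witnesses. Thus $\eta\sqsubseteq_2 1+\eta$, and every $\Sigma_2$ sentence true in $G_\infty$ holds in almost all $G_n$. By [BFS], neither obstruction is Ex-learnable. By Lemma 1 and [BFS], neither embeds in an Ex-learnable family.

The infinite family $\mathfrak G$ does not embed in a pair. The members of $\mathfrak G$ are $\sqsubseteq_2$-incomparable, since having and lacking a cycle of a given length are both $\Sigma_2$ properties. So $\{\eta,1+\eta\}$ does not embed in $\mathfrak G$. Hence neither obstruction can be omitted.

Now suppose that $K$ is not Ex-learnable, and fix $A\in K$ such that $\{A\}$ is not $\Sigma_2$-definable.

**Case 1: $A\sqsubseteq_2B$ for some $B\in K\setminus\{A\}$.** Then $A\equiv_1B$. We have $1+\eta\not\sqsubseteq_2\eta$, and these two orders are $\sqsubseteq_\alpha$-incomparable for $\alpha\ge3$. So the map $\eta\mapsto A$, $1+\eta\mapsto B$ preserves every $\sqsubseteq_\alpha$. Theorem A gives an embedding.

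**Case 2: there is no such $B$.** Let $\pi_k$ be the conjunction of all finitary universal formulas true of $(0,\dots,k-1)$ in $A$.

Choose distinct $B_k\in K\setminus\{A\}$ with $B_k\models\exists\bar x\,\pi_k$. This is possible: by the case hypothesis we may conjoin $\Sigma_2$ sentences true in $A$ that exclude $B_0,\dots,B_{k-1}$, and the result cannot isolate $A$. Let $b_k:\{0,\dots,k-1\}\to B_k$ be a witness. Then
$$\text{every existential formula true of }b_k\text{ in }B_k\text{ is true of }(0,\dots,k-1)\text{ in }A.\tag{$\dagger$}$$

We construct an embedding that sends $G_\infty$ to $A$ and $G_k$ to $B_k$. While reading the input graph, we *enumerate* $j$ when a cycle of length $j+3$ appears.

The *diagram* of an injective tuple of length $t$ means the truth values of the first $t$ relation symbols on that tuple. We maintain an injective tuple $c$ in $A$, initially empty. The output so far is the diagram of $c$, copied to $\{0,\dots,|c|-1\}$.

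The construction runs in phases. At the start of a phase, $k$ is the least number not yet enumerated, and all entries of $c$ are less than $k$.

1. Extend $c$ to a listing $c^0$ of $\{0,\dots,k-1\}$, and set $c=c^0$. Fix a bijection $e:\omega\to B_k$ extending $b_k\circ c^0$.
2. For $t=k+1,k+2,\dots$ in turn, use $(\dagger)$ to choose an injective tuple $c'\supseteq c^0$ in $A$ with the same diagram as $e{\restriction}t$. Read more of the input, until every $j\le\max c'$ other than $k$ has been enumerated. Then set $c=c'$.
3. As soon as $k$ is enumerated, interrupt step 2 and start a new phase.

When a phase ends, all numbers up to $\max c$ have been enumerated, so the requirement for the next phase holds. The successive diagrams extend one another, and each depends on a finite part of the input.

On a copy of $G_k$, the phase with parameter $k$ is reached and never ends, and every wait in it terminates. The output is isomorphic to $B_k$ via $e$.

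On a copy of $G_\infty$, there are infinitely many phases. Their tuples $c^0$ extend one another, and their union is an isomorphism from the output onto $A$. ∎

## 5. Proof of Theorem C

By Solecki's theorem [S], there is a finite lower semicontinuous submeasure $\varphi$ on $\omega$ such that
$$I=\{x:\|x\|=0\},\qquad\text{where }\|x\|=\lim_n\varphi(x\setminus n).$$
Here $\varphi$ is monotone and countably subadditive, and the sets $\{x:\varphi(x)\le q\}$ are closed. Therefore
$$\{x:\|x\|<r\}=\bigcup_{n}\ \bigcup_{q\in\mathbb Q,\ q<r}\{x:\varphi(x\setminus n)\le q\}$$
is $F_\sigma$.

**Every $E_I$-learnable family is $\Delta_2$-separated.** Let $\Gamma$ learn $K$. Then $d(A,B)=\|\Gamma(A)\triangle\Gamma(B)\|$ is a metric on $K$, and its value does not change if $A$ and $B$ are replaced by copies. By Lemma 1, open $d$-balls are $\Sigma_2$-definable. Since $K$ is countable, so are all $d$-open subfamilies.

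Given $A\ne B$, choose $r\in(0,d(A,B))$ that is not a distance from $A$. The ball of radius $r$ about $A$ is clopen, and it separates $A$ from $B$.

**Suppose $I$ is $F_\sigma$.** Then every $E_I$-class is $F_\sigma$. By Lemma 1 and [BFS], every $E_I$-learnable family is Ex-learnable.

Conversely, $I$ is a proper dense Borel subgroup of $(2^\omega,\triangle)$. It is therefore meager by Pettis's theorem [K, 9.9], so it has infinitely many cosets. Choose inequivalent $y_A$ for $A\in K$. Given a learner, let $\Gamma(x)(n)=y_A(n)$ if its $n$-th conjecture on $x$ is $A$, and let $\Gamma(x)(n)=0$ if that conjecture names no member of $K$. This map $E_I$-learns $K$.

**Suppose $I$ is not $F_\sigma$.** Then
$$\inf\{\|x\|:x\notin I\}=0,\tag{$\ddagger$}$$
since otherwise $I=\{x:\|x\|<r\}$ for some $r>0$.

By deleting initial segments from sets of small norm, choose $t_k\notin I$ with $\varphi(t_{k+1})\le\|t_k\|/4$. Then $\sum_{j>k}\varphi(t_j)\le\|t_k\|/3$. So the sets
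$$s_k=t_k\setminus\bigcup_{j>k}t_j$$
are pairwise disjoint, lie outside $I$, and satisfy $\sum_k\varphi(s_k)<\infty$. This step follows Solecki's analysis of non-$F_\sigma$ P-ideals.

Let $K$ be $\Delta_2$-separated, as witnessed by subfamilies $U_k$ for $k\in\omega$. For each $k$ there are continuous functions $u_{k,n}:2^\omega\to2$ that converge pointwise on $\mathrm{LD}(K)$ to the indicator of $\mathrm{LD}(U_k)$. To see this, cover $\mathrm{LD}(K)$ by closed sets $D_i$, each of which meets at most one of $\mathrm{LD}(U_k)$ and $\mathrm{LD}(K\setminus U_k)$. At stage $n$, guess according to the least $i\le n$ such that $D_i$ meets the cylinder of $x{\restriction}n$, and guess $0$ if there is none.

Define
$$\Gamma(x)=\bigcup_k\{n\in s_k:u_{k,n}(x)=1\},\qquad y_A=\bigcup\{s_k:A\in U_k\}.$$
The map $\Gamma$ is continuous. If $x\cong A$, then $\Gamma(x)\triangle y_A$ is contained in $\bigcup_ks_k$ and meets each $s_k$ in a finite set. Its norm is therefore at most $\sum_{j>k}\varphi(s_j)$ for every $k$, so it lies in $I$. If $A\ne B$, then $y_A\triangle y_B$ contains some $s_k$, so it lies outside $I$. Hence $\Gamma$ learns $K$.

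This construction used only $(\ddagger)$. For $Z_0$, take $\varphi(x)=\sup_{m\ge1}|x\cap m|/m$, so that $\|x\|$ is upper density. For $E_3$, take $\varphi(x)=\sup\{2^{-m}:x\text{ meets column }m\}$. Both satisfy $(\ddagger)$, so both relations learn exactly the $\Delta_2$-separated families. ∎

## 6. Proof of Theorem D

Say that $P$ is *$\alpha$-separated from* $Q$ if some $\mathbf\Sigma^0_\alpha$ set contains $P$ and misses $Q$. For a Borel equivalence relation $E$, define two countable ordinals:

- $\gamma(E)$ is the least $\alpha\ge1$ such that, of any two distinct classes, at least one is $\alpha$-separated from the other;
- $\delta(E)$ is the least $\alpha\ge1$ such that each class is $\alpha$-separated from every other class.

Both are monotone under $\le_c$, and $\gamma(E)\le\delta(E)\le\gamma(E)+1$.

We need a standard form of Wadge's lemma (compare [LS]).

**Lemma 4.** *Let $P,Q\subseteq Y$ be disjoint Borel sets such that $P$ is not $\beta$-separated from $Q$. For every $\mathbf\Pi^0_\beta$ set $Z\subseteq2^\omega$, some continuous map sends $Z$ into $P$ and its complement into $Q$.*

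*Proof.* Let I play $x$ and II play $y$. Player II wins if either $x\in Z$ and $y\in P$, or $x\notin Z$ and $y\in Q$. A winning strategy $\sigma$ for I would give the $\mathbf\Sigma^0_\beta$ set $\sigma^{-1}(2^\omega\setminus Z)$, which contains $P$ and misses $Q$. So II has a winning strategy. ∎

We interpret level $0$ as "clopen". The conclusion of Lemma 4 then holds at $\beta=0$ for any nonempty $P,Q$.

### Part (a)

By Lemma 1, the members of any $F$-learnable family have pairwise distinct $\Sigma_{\gamma(F)}$-theories. Put $\gamma=\gamma(E^+)$. Projection to a coordinate shows that $\gamma((E^+)^\omega)\le\gamma$. This proves necessity.

Conversely, suppose a $\Sigma_\gamma$ sentence holds in $A$ and fails in $B$. Passing to one disjunct, we may assume it is $\exists\bar x\,\theta$, where $\theta$ is $\Pi_\beta$ for some $0\le\beta<\gamma$. Its set of models is an invariant set $S=\bigcup_nZ_n$, with each $Z_n\in\mathbf\Pi^0_\beta$.

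Choose distinct $E^+$-classes $P,Q$, neither of which is $\beta$-separated from the other. If $\beta=0$, choose any two distinct classes. View $P$ and $Q$ as countable sets of $E$-classes, and name them so that $P\not\subseteq Q$. By Lemma 4, choose continuous maps $\Gamma_n$ sending $Z_n$ into the class $P$ and its complement into the class $Q$.

Merge all the sequences $\Gamma_n(x)$, together with one fixed listing of $Q$, into a single sequence. It lists $P\cup Q$ if $x\in S$, and it lists $Q$ otherwise. We have obtained a continuous map that sends isomorphic structures to $E^+$-equivalent points and distinguishes $A$ from $B$. The product of these maps over all pairs from $K$ learns $K$ by $(E^+)^\omega$.

Finally, suppose $h$ continuously reduces $\mathrm{id}_\omega\times E$ to $E$. Then the map $(y_{m,n})_{m,n}\mapsto(h(m,y_{m,n}))_{\langle m,n\rangle}$ shows that $(E^+)^\omega\le_cE^+$. So $E^+$ and $(E^+)^\omega$ learn the same families. ∎

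### Part (b)

**Lemma 5.** *Suppose $E$ is Borel, has at least two classes, and satisfies $E^\omega\le_cE$. Then $(E^+)^\omega\le_cE^+$, and*
$$\gamma(E^+)=\delta(E)+1,\qquad\delta(E^+)=\delta(E)+2.$$

*Proof.* Since $E^\omega$ has infinitely many classes, $\mathrm{id}_\omega\times E\le_cE^\omega\le_cE$. The first assertion now follows as in part (a). Put $\delta=\delta(E)$.

*Upper bounds.* Let $P\neq Q$ be $E^+$-classes, and suppose that the $E$-class $c$ belongs to $P\setminus Q$. Each of the countably many $d\in Q$ is $\delta$-separated from $c$. So some $\mathbf\Pi^0_\delta$ set $H$ contains $c$ and misses every $d\in Q$. The $\mathbf\Sigma^0_{\delta+1}$ set $\{(y_n):\exists n\ y_n\in H\}$ separates $P$ from $Q$. Thus $\gamma(E^+)\le\delta+1$ and $\delta(E^+)\le\delta+2$.

*Lower bounds.* We adapt the "full" and "initial" configurations of [CMS]. Take a $\mathbf\Pi^0_\delta$-complete set $Z\subseteq2^\omega$. Write $Z=\bigcap_kZ_k$, where the $Z_k$ decrease and $Z_k\in\mathbf\Sigma^0_{\beta_k}$ with $0\le\beta_k<\delta$.

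By the minimality of $\delta$ and Lemma 4, there are $E$-classes $c_k\ne d_k$ and continuous maps sending $Z_k$ into $c_k$ and its complement into $d_k$. Their product sends $Z$ into the $E^\omega$-class $(c_0,c_1,\dots)$. It sends every other point into one of the classes
$$(c_0,\dots,c_{m-1},d_m,d_{m+1},\dots),\qquad m\in\omega.$$
Compose with a reduction of $E^\omega$ to $E$. This gives a continuous map $h$, an $E$-class $c$, and a countable set $Q$ of $E$-classes with $c\notin Q$, such that $h$ sends $Z$ into $c$ and its complement into $\bigcup Q$.

Map a sequence $(x_n)$ to the sequence $(h(x_n))$ merged with a fixed listing of $Q$. The result lists $Q\cup\{c\}$ if some $x_n$ lies in $Z$, and lists $Q$ otherwise. The set $\{(x_n):\exists n\ x_n\in Z\}$ is $\mathbf\Sigma^0_{\delta+1}$-complete, so its complement is not $\mathbf\Sigma^0_{\delta+1}$. Hence $Q$ is not $(\delta+1)$-separated from $Q\cup\{c\}$. Thus $\delta(E^+)\ge\delta+2$, and so $\gamma(E^+)\ge\delta+1$. ∎

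We have $F_0^\omega\le_cF_0$ and $\delta(F_0)=1$. The property $E^\omega\le_cE$ passes to countable products, and $\delta$ of a product is the supremum of its values on the factors. By Lemma 5 and induction, $F_\alpha^\omega\le_cF_\alpha$ for every $\alpha$, and
$$\delta(F_n)=2n+1,\qquad\delta(F_{\lambda+n})=\lambda+2n\qquad(n<\omega).$$
Therefore $\gamma(F_{\alpha+1})=\delta(F_\alpha)+1=r(\alpha+1)$, and part (a) settles every successor stage.

At a limit $\lambda$, necessity follows from $\gamma(F_\lambda)\le\delta(F_\lambda)=\lambda$. For sufficiency, two structures with distinct $\Sigma_\lambda$-theories already have distinct $\Sigma_\beta$-theories for some $\beta<\lambda$. The construction in part (a) distinguishes them by a continuous, isomorphism-respecting map into some $F_{\alpha+1}$ with $\alpha<\lambda$, and hence into $F_\lambda$. Take the product over all pairs and use $F_\lambda^\omega\le_cF_\lambda$. ∎

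**Remark.** Some authors take disjoint sums instead of products at limit stages. The condition $\mathrm{id}_\omega\times E\le_cE$ also passes to sums, so part (a) applies at every successor stage of that tower too.
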